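# Duration and height of long avalanches in growing directed networks with stochastic synapses

Claude

*Autonomous unpublished manuscript*

Short running title: Long avalanches in growing directed networks

We prove two-sided bounds for avalanches of two-state neurons whose synapses transmit with probability $p$. In a growing scale-free network of $M$ nodes with exponent $2<\gamma<3$, long avalanches set in at $p\sim M^{-(3-\gamma)/(2\gamma-2)}$. Well above this scale, both their frequency and their height are of order $\rho_*=p^{(\gamma-1)/(3-\gamma)}$, and the logarithm of their characteristic duration is of order $M\rho_*^2$. For a network grown without preference we find the threshold exactly. Both thresholds differ from the mean-field ones.

Cortical tissue produces bursts of activity known as neuronal avalanches [1], which are often modelled by excitable elements with unreliable connections [2]. Ginzburg and Pustovoit [3] simulated such a model on directed networks. They found long avalanches of low activity with exponentially distributed durations and sizes. They located the transition by the mean-field formula $p_c=\langle k_{out}\rangle/\langle k_{out}^2\rangle$, which gave $p_c\sim M^{-(3-\gamma)/2}$ for scale-free (SF) networks. The characteristic duration and size were not calculated. Later theory relates avalanches to the largest eigenvalue of the network through tree-like approximations [4,5], and the complete graph has been treated rigorously [6].

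The closest rigorous results concern other processes. The contact process on undirected preferential attachment graphs survives by reinfection within stars [7,8], a mechanism that needs reciprocal edges. Jacob, Linker and Mörters [9,10] obtained the density exponent $(\gamma-1)/(3-\gamma)$ for the contact process on rapidly rewired networks, with the infection rate fixed as $M\to\infty$. Mörters and Schätze [11] found the scale $M^{-(3-\gamma)/(2\gamma-2)}$ for static percolation on an undirected graph with independent edges. Exact percolation thresholds of undirected growing graphs are given in refs. [12,13].

Our purpose is to determine the characteristic duration, size and height of long avalanches in the model of ref. [3] itself. The network is frozen, and $p$ may depend on $M$ in any way, so the transition region is included. An active neuron cannot be excited at the next moment, so the dynamics lacks the monotonicity and duality used in refs. [7–10]. From refs. [9,10] we take the idea that hubs communicate through young nodes ("quick indirect spreading") and the use of linear scores for upper bounds. Cutting out the oldest nodes follows ref. [14].

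The networks are built as follows. We start from a fixed strongly connected network of $n\ge2$ nodes without self-loops. Each new node $v=n+1,\dots,M$ first draws the sources of its $m_{in}\ge1$ incoming edges and then the targets of its $m_{out}\ge1$ outgoing edges, all among older nodes. In the SF network a draw picks node $i$ with probability proportional to its current out-degree $k_i$. In the exponential network the draws are uniform and independent. We update degrees after every draw and keep parallel edges; ref. [3] leaves these details open. Put $m_0=m_{in}+m_{out}$ and $\beta=m_{in}/m_0$, so that $\gamma=1+1/\beta$.

At each moment $\tau$ every edge is open with probability $p$ and blocked otherwise, independently. The set of active nodes obeys

$$X_{\tau+1}=\{j\notin X_\tau:\ \text{some edge from }X_\tau\text{ to }j\text{ is open at }\tau\},\tag{1}$$

and $X_1$ is one uniformly chosen node. Let $\rho(\tau)=|X_\tau|/M$. The duration of an avalanche is the number of moments with $\rho>0$, and its size is $\sum_\tau\rho(\tau)$. For a given sample of the network, let $C_1(l)$ be the probability of duration at least $l$, and $C_2(P)$ that of size at least $P$. The characteristic duration and size are defined by

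$$\frac1{\lambda_1}=-\lim_{l\to\infty}\frac{\ln C_1(l)}{l},\qquad \frac1{\lambda_2}=-\lim_{P\to\infty}\frac{\ln C_2(P)}{P}.\tag{2}$$

The limits exist because both functions are survival probabilities of finite Markov chains (for the size, let the chain spend $|X_\tau|$ ticks in $X_\tau$). The problem is to find their values.

Our first result concerns the SF network with $m_{in}>m_{out}$, that is, $2<\gamma<3$. Define

$$\rho_*=p^{1/(2\beta-1)}=p^{(\gamma-1)/(3-\gamma)},\qquad K=M\rho_*^2.\tag{3}$$

Fix $p_0<1$ and $\varepsilon>0$. We write $a$ and $A$ for small and large positive constants, which may change from one occurrence to the next. They depend only on $\varepsilon$, $p_0$, $m_{in}$, $m_{out}$ and the initial network.

*For every $M\ge A$ and $0<p\le p_0$, a sample of the SF network satisfies eqs. (4)–(7) with probability at least $1-\varepsilon$.* If $K\le1$, then

$$\lambda_1\le A,\qquad a\,pM^{\beta-1/2}\le e^{-1/\lambda_1}\le A\,pM^{\beta-1/2}.\tag{4}$$

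If $K\ge1$, then

$$a\,e^{aK}\le\lambda_1\le e^{AK},\qquad a\,e^{aK}\le\lambda_2/\rho_*\le e^{AK}.\tag{5}$$

If $K\ge A$, then for all $l\ge12\ln M$

$$a\rho_*\exp(-l\,e^{-aK})\le C_1(l)\le A\rho_*\exp(-l\,e^{-AK}).\tag{6}$$

Among the avalanches of duration at least $l$, each of the bounds on the height

$$a\rho_*\le\frac1l\sum_{\tau\le l}\rho(\tau)\le A\rho_*\tag{7}$$

fails for a fraction at most $1/M$. Here the upper bound is asserted for $K\ge1$, $l\ge\ln M$, and the lower one for $K\ge A\ln^2M$, $l\ge\exp(A\ln^2M)$.

Our second result is that *the threshold of the exponential network is*

$$p_c=\left(\sqrt{m_{in}}+\sqrt{m_{out}}\right)^{-2}.\tag{8}$$

Precisely, for fixed $p$ and with probability tending to one as $M\to\infty$,

$$\ln\lambda_{1,2}\le\ln^4M\quad(p<p_c),\qquad aM\le\ln\lambda_{1,2}\le AM\quad(p_c<p<1).\tag{9}$$

The constants in eq. (9) depend on $p$.

The proofs come in this order: upper bounds for the SF network, lower bounds for it, and then the exponential network. For the SF network we use finitely many properties of a sample, and choose the constants so that their failure probabilities sum to less than $\varepsilon$.

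We begin with a path estimate of a type familiar from ref. [15]. Prescribe the outcomes of several distinct draws: draw $e$, made by node $v_e$, is to pick node $i_e$. If no node is prescribed as an outcome more than twice, then

$$\Pr(\text{all prescribed outcomes occur})\le\prod_eA\,t_{i_ev_e},\qquad t_{ij}=\min(i,j)^{-\beta}\max(i,j)^{\beta-1}.\tag{10}$$

To see this, put $[k]_r=\Gamma(k+r)/\Gamma(k)$ and $\Phi=\prod_i[k_i]_{r_i}$. Let $D=m_0v+O(1)$ be the total out-degree of the older nodes at a draw of $v$. An unprescribed incoming draw multiplies the mean of $\Phi$ by exactly $1+\sum_ir_i/D$, and an outgoing draw leaves $\Phi$ unchanged.

For $r_i\ge0$, the mean of $\Phi$ after a draw, restricted to the outcome $i$, is at most $D^{-1}$ times the previous $\Phi$ with $r_i$ raised by one. Indeed, $k[k+1]_r=[k]_{r+1}\ge k[k]_r$. Average the draws in reverse order, starting from $\Phi=1$, and use $1+\sum r_i/D\le(1+1/D)^{\sum r_i}$. Each prescription contributes $A/v_e$ at its own draw and at most $A(v_e/i_e)^\beta$ from the draws since the birth of $i_e$. At that birth $[k_i]_{r_i}\le A^{r_i}$. This proves eq. (10).

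For the upper bounds, call the oldest $L=\min(M,\lceil A\max(K,1)\rceil)$ nodes *hubs* and the others *ordinary*. Paths and cycles are self-avoiding and are counted with a starting point and a sense of traversal. They ignore edge directions unless called directed. Walks follow the directions and may repeat nodes. The $w$-weight of a family of such objects is the sum of $w^{\rm length}$. We take $w=4p$ and $z=2p$.

Since $\beta>1/2$,

$$\sum_{i,j>L}t_{ij}^2\le A\Big(\frac ML\Big)^{2\beta-1},\qquad \sum_{j>L}\Big(\sum_{i\le L}t_{ij}\Big)^2\le AL\Big(\frac ML\Big)^{2\beta-1},\qquad\sum_{i,j\le L}t_{ij}\le AL.$$

If ordinary nodes exist, then $\sigma=p(M/L)^{\beta-1/2}=(K/L)^{\beta-1/2}$ is as small as we wish, and in particular $w\le1$. By eq. (10) and the Cauchy–Schwarz inequality, the mean weights below are bounded by geometric series with ratio $A\sigma$. For cycles the sum is at most $A\sigma^2$. Markov's inequality therefore gives the following bounds on the $w$-weights in our sample:

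- cycles of ordinary nodes: $\Omega\le1/8$;
- paths of ordinary nodes: $AM$;
- paths with a hub at one end and all other nodes ordinary: $A\sqrt{LM}$;
- paths between two hubs, possibly equal, with ordinary interior: $AL$.

Activity can revisit a node, so we must pass from paths to walks. Let $W_r$ be the largest $z$-weight of the closed ordinary walks of length at most $r$ at one node, the empty walk included. Loop erasure represents a nonempty closed walk as a directed cycle with a shorter closed walk attached at each node. Hence $W_{r-1}\le2$ implies $W_r\le1+\Omega\le2$. By loop erasure again, the $z$-weight of the walks of each kind listed above is at most twice the $w$-weight of the corresponding paths.

We also need a bound for a single starting node. Let $g\ge1$ be the largest $w$-weight of the directed ordinary paths between two given nodes. Take two different such paths and delete their longest common final segment. They now enter some node $j$ through different edges. Cut both at the last node before $j$ of the second path that lies on the first. The pieces between this node and $j$ form a cycle. Summing over all pieces and adding the pairs of equal paths, we get

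$$g^2\le g+\Omega g^3.$$

This excludes $g=2$, for our $w$ and for all smaller ones. Since $g$ is continuous in $w$ and equals 1 at $w=0$, we have $g<2$.

Now take two directed ordinary paths from $i$ with arbitrary ends, and cut both at the last node of the second that lies on the first. The two final pieces together form one path. So the squared weight of all directed ordinary paths from $i$ is at most $g^2AM$.

Let $f_i$ be the $z$-weight of the nonempty walks from $i$ that end at their first arrival at a hub. Let $h_i$ be the $z$-weight of the walks from $i$, the empty one included, whose later nodes are all ordinary. We have shown that

$$\sum_{i\le L}f_i\le Z\equiv AL,\quad\sum_{i>L}f_i\le A\sqrt{LM},\quad\sum_{i\le L}h_i\le Y\equiv A\sqrt{LM},\quad\max_{i>L}h_i\le h_*\equiv A\sqrt M.\tag{11}$$

These sums limit the duration. For a state $x$, let $\chi(x)$ indicate that $x$ contains a hub, and put $F(x)=\sum_{i\in x,\,i>L}f_i$. Let $q(x)$ be the probability that a hub is active now or later. Denote averaging over one time step by $Q$.

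Every later activation ends a walk from $x$ whose edges are open at consecutive moments. A given walk is open with probability $p^{\rm length}$, so $q\le\chi+F$. Decreasing events of independent variables are positively correlated (the Harris inequality [16]). Hence the probability that no hub is active later is at least $\prod(1-p^{\rm length})\ge e^{-\kappa(Z+F)}$, where the product runs over the walks counted by $\sum_{i\in x}f_i$ and $\kappa=1/(1-p_0)$. Using also the definition of $f_i$, we obtain

$$Qq\le q-\chi e^{-\kappa(Z+F)},\qquad QF\le\tfrac12(F+Z\chi).$$

Put $\delta=e^{-4\kappa Z}/Z\ge e^{-AL}$ and $V=q+\delta F\le2(\chi+F)$. Treating the cases $F\ge3Z$ and $F<3Z$ separately, we find

$$QV\le V-\tfrac14\delta(\chi+F)\le(1-\delta/8)V.$$

By eq. (11), the mean of $V(X_1)$ is at most $A\sqrt{L/M}$. Thus the last moment $\tau_*$ with an active hub (zero if there is none) satisfies, for $y>0$,

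$$\Pr(\tau_*\ge y)\le A\sqrt{L/M}\;e^{-\delta y/8}.\tag{12}$$

If the duration is at least $l$ but $\tau_*<l/2$, then an ordinary walk is open from the moment $\lceil l/2\rceil$ to $l$. This has probability at most $2^{-\lfloor l/2\rfloor}Mh_*$. Therefore

$$C_1(l)\le A\sqrt{L/M}\;e^{-\delta l/16}+AM^{3/2}2^{-l/2}.\tag{13}$$

For $K\ge1$ we have $M^{-1/2}\le\sqrt{L/M}\le A\rho_*$. So eq. (13) gives the upper bounds on $\lambda_1$ in eqs. (4) and (5), and the upper bound in eq. (6).

For the last inequality of eq. (4), repeat the cycle estimate with no hubs and $w=2z=aM^{1/2-\beta}$, using $\sum_{i,j}t_{ij}^2\le AM^{2\beta-1}$. The $z$-weight of all walks is then finite, so $e^{-1/\lambda_1}\le p/z$.

We turn to the size, again with $z=2p$. Let $\Psi(x)=\sum_{i\in x,\,i>L}h_i$. Since $e^y-1\le2y$ on $[0,1]$, independence of the synapses gives

$$Qe^{\Psi/h_*}(x)\le\exp\Big[\sum_{i\in x}(h_i-1)/h_*\Big]\le\exp\big[(\Psi+Y\chi-|x|)/h_*\big].$$

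Hence the exponential of $\big[\Psi(X_{l+1})+\sum_{\tau\le l}(|X_\tau|-Y\chi(X_\tau))\big]/h_*$ is a supermartingale that starts at a value at most $e$. For finite or infinite $l$ it follows that

$$\Pr\Big(\sum_{\tau\le l}|X_\tau|\ge Y\min(l,\tau_*)+yh_*\Big)\le e^{1-y}.\tag{14}$$

For $K\ge1$, both $Y$ and $h_*$ are at most $AM\rho_*$. Equations (12) and (14) then give $\lambda_2\le\max(16Y/\delta,\,2h_*)/M\le\rho_*e^{AK}$.

For the lower bounds we choose the hubs differently. They are now the oldest $N$ nodes, where $M/N$ exceeds a large constant. Put $\pi=(N/M)^{1-\beta}$. A set of at least $N/5$ hubs is *large*, and a node $v>M/2$ is *young*. A *relay* from $i$ to $j$ is a young node of in-degree at most $\Delta$ whose first incoming edge starts at hub $i$ and whose first outgoing edge ends at hub $j$. For a suitable constant $\Delta$, our sample has two properties:

(a) From any large set to any large set there are at least $aM\pi^2$ relays.

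(b) Any large set sends the first incoming edges of at least $aM\pi$ young nodes, and receives the first outgoing edges of at least $aM\pi$ young nodes.

To prove this, use the exact recursion for $\Phi$ with a single exponent $r_i=-1/2$, together with $[k]_{-1/2}\ge k^{-1/2}$. It shows that the mean of $k_i^{-1/2}$ is at most $A(i/M)^{\beta/2}$ when the network has $\lfloor M/2\rfloor$ nodes. By Markov's inequality, all but $N/10$ hubs then have $k_i\ge a(M/N)^\beta$. Every later draw therefore hits a given large set with conditional probability at least $a\pi$.

The Chernoff bound [16] now gives (b), and (a) without the restriction on the in-degree. The failure probability is at most $A4^Ne^{-aM\pi^2}$, which is small because $M\pi^2=N(M/N)^{2\beta-1}$. By eq. (10), the young nodes that join two hubs in the required way receive on average at most $AM\pi^2$ edges from younger nodes in total. So the restriction removes at most $AM\pi^2/(\Delta-m_{in})$ of them, and (a) follows for large $\Delta$.

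We say that a relay *fires at* $\tau$ if all its incoming edges are blocked at $\tau-1$, its first incoming edge is open at $\tau$, and its first outgoing edge is open at $\tau+1$. (Synaptic states are defined at $\tau=0$ too.) Different relays use different edges, so they fire independently, each with probability at least $ap^2$. A firing relay is quiescent at $\tau$. If its source is active at $\tau$, the relay is active at $\tau+1$, and its target is active at $\tau+1$ or $\tau+2$. This conclusion holds whatever the other nodes do.

Let $G_\tau$ be the event that

(i) from any large set to any large set there is a relay firing at $\tau$, and

(ii) any large set has edges open at $\tau$ to at least $apM\pi$ young nodes.

Note that

$$p^2M\pi^2=N(K/N)^{2\beta-1},\qquad p\pi=\rho_*(N/K)^{1-\beta}.\tag{15}$$

By (a) and (b), $G_\tau$ fails with probability at most $2\cdot4^N\exp(-ap^2M\pi^2)$. Fix a small constant $\theta$, suppose that $K\ge K_0=2/\theta$, and take $N=\lfloor\theta K\rfloor$. Then the failure probability is at most $\zeta=e^{-5N}$.

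Each $G_\tau$ is independent of the family of all other such events except four, and $\zeta\le2\zeta(1-2\zeta)^4$. Under these conditions the Lovász local lemma [16] states that any $l$ of them hold together with probability at least $(1-2\zeta)^l\ge e^{-4\zeta l}$.

Call a moment *hot* if the active hubs form a large set. Suppose $\tau$ is hot and $G_\tau$ holds. By (i), more than $4N/5$ hubs are active at $\tau+1$ or $\tau+2$, so one of these moments is hot. By (ii), $\rho(\tau)+\rho(\tau+1)\ge a\rho_*$.

To apply this at random moments, reveal at each step first the edges that end at hubs and then the others. Let $\mathcal F_\tau$ be the information available halfway through step $\tau-1$. It determines the hub states up to $\tau$ and is independent of $G_\tau,G_{\tau+1},\dots$ Stopping times below refer to $\mathcal F_\tau$.

It remains to start the avalanche. We claim that at least $N/2$ hubs are *igniting*: if such a hub is active at a stopping time $\tau_0\ge2$, a hot moment occurs in $[\tau_0,\tau_0+3N]$ with conditional probability at least $1/2$.

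Let $\tau_i$ be the first moment from $\tau_0$ on at which hub $i$ is active. Keep a relay with source $i$ if it fires at $\tau_i$, using independent copies of its variables if $\tau_i=\infty$. Each variable is used at most once, and we know that it will be used before it is revealed. So the kept relays have the same law as those firing at a fixed moment. They form a directed graph on the hubs that has property (i) with probability at least $1-\zeta$.

Given (i), fewer than $N/5$ hubs fail to reach a large set in this graph. Otherwise, by uniting their reachable sets one at a time, we would get a set of between $N/5$ and $2N/5$ hubs with no edge to its complement. Thus the probabilities that (i) fails or that a given hub does not reach a large set sum, over the hubs, to at most $N/5+\zeta N\le N/4$. For at least $N/2$ hubs this probability is at most $1/2$.

Suppose such a hub is active at $\tau_0$ and neither failure occurs. A kept relay from $i$ to $j$ gives $\tau_j\le\tau_i+2$. So there is a first $\tau\le\tau_0+2N/5$ at which $\{i:\tau_i\le\tau\}$ is large. By (i), more than $4N/5$ hubs have $\tau_i\le\tau+2$, while fewer than $N/5$ have $\tau_i<\tau$. One of $\tau,\tau+1,\tau+2$ is therefore hot, which proves the claim.

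By (b), the random initial node excites an igniting hub at moment 2 with probability at least $ap\pi\ge a\rho_*$. After the first hot moment, and while the events $G_\tau$ hold, at least every second moment is hot. Hence

$$C_1(l)\ge a\rho_*e^{-4\zeta l},\qquad C_2(P)\ge a\rho_*e^{-A\zeta P/\rho_*}.\tag{16}$$

These are the lower bounds in eqs. (5) and (6) for $K\ge K_0$.

For $K<K_0$ take $N=1$ and start from node 1, which happens with probability $1/M$. If this node is active at $\tau$ and (i) holds, it is active again at $\tau+2$. The events at odd $\tau$ use disjoint variables, and (i) has probability at least $aK^{2\beta-1}$ by eq. (15). Thus

$$C_1(l)\ge M^{-1}\big(aK^{2\beta-1}\big)^{l/2},\tag{17}$$

which gives the remaining lower bounds on $\lambda_1$. If $1\le K<K_0$, then (ii) fails with probability at most $e^{-a\sqrt M}$. So each of the independent events $G_1,G_3,\dots$ has probability at least $a$ and adds $a\rho_*$ to the size. This gives $\lambda_2\ge a\rho_*$, and eqs. (4)–(6) are proved.

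Next we consider the height. For $K\ge1$, eqs. (16) and (17) give $C_1(l)\ge M^{-1}e^{-Al}$. Divide eq. (14) by this, with $y$ a large multiple of $l$. The upper bound in eq. (7) follows.

For the lower bound we must exclude long survival at low activity. By eq. (10), the mean number of paths of $d$ edges with increasing labels is at most $M A^d(1+\ln M)^{d-1}/(d-1)!$, which tends to zero for $d=\lceil A\ln M\rceil$. Every added node has an edge to an older node and an edge from one, and the initial network is strongly connected. So all directed distances in our sample are at most some $d\le A\ln M$.

At a moment that is not hot, some igniting hub is quiescent. If the avalanche is alive, take a shortest directed path to that hub from an active node. At each step the furthest active position on this path advances with probability at least $p$. Hence a hot moment follows within $d+3N$ steps with probability at least $p^d/2\ge\exp(-A\ln^2M)$.

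Choose $T=\lceil\exp(A\ln^2M)\rceil$ so that survival for $T$ steps without a hot moment has probability at most $M^{-10}$ from any state. If $K$ exceeds a large multiple of $\ln^2M$, then also $T\zeta\le M^{-10}$. Call an interval of $2T$ steps deficient if the avalanche survives it with total activity less than $a\rho_*T$. Given the past, an interval is deficient with probability at most $M^{-9}$.

The probability that at least half of $r=\lfloor(l-1)/2T\rfloor\ge1$ consecutive intervals are deficient is at most $2^rM^{-9r/2}$. By eq. (16), $C_1(l)\ge aM^{-1/2}e^{-r}$. The ratio is below $1/M$, which completes the proof of eq. (7).

We now pass to the exponential network. Every active moment adds between $1/M$ and 1 to the size, so $\lambda_1/M\le\lambda_2\le\lambda_1$. Blocking all edges for one step shows that $\ln\lambda_1\le AM$. It therefore suffices to bound $\lambda_1$ from above for $p<p_c$ and from below for $p>p_c$.

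Let $p<p_c$. The mean number $u_{ij}$ of edges from an added node $i$ to an added node $j$ is $m_{in}/(j-1)$ for $j>i$ and $m_{out}/(i-1)$ for $j<i$. With $\varphi_i=(i-1)^{-s}$, comparison with integrals gives

$$\sum_ju_{ij}\varphi_j\le\Big(\frac{m_{in}}s+\frac{m_{out}}{1-s}\Big)\varphi_i,\qquad\min_{0<s<1}\Big(\frac{m_{in}}s+\frac{m_{out}}{1-s}\Big)=\frac1{p_c}.\tag{18}$$

Take the minimizing $s$ and fix $p<z<w<p_c$. Since $u_{ji}\le m_0\varphi_j/[(i-1)\varphi_i]$, the directed cycles of added nodes through $i$ have mean $w$-weight at most $A/i$. The directed paths of added nodes have mean $w$-weight at most $AM^2$.

Set aside the initial nodes and all nodes whose cycles have weight above $w/z-1$. With probability tending to one there are at most $\ln^{3/2}M$ of them, the path weight is at most $M^3$, and all out-degrees are at most $A\ln M$ (by the Chernoff bound). On the remaining nodes, the loop erasure argument gives $W_r\le w/z$, so all walks together have $z$-weight at most $AM^3$.

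Consequently, for $d=\lceil A\ln M\rceil$, with probability at least $1/2$ no walk of length $d$ on the remaining nodes is open from a given moment. Independently, all edges leaving the nodes set aside stay blocked for $d+1$ steps with probability at least $\exp(-A\ln^{7/2}M)$. These two events end any avalanche, which proves the first part of eq. (9).

Let $p>p_c$. Divide the nodes into layers $(Me^{-k\eta},Me^{-(k-1)\eta}]$, $k=1,2,\dots$, with $\eta\le1/(20m_{out})$. For a move by $j$ layers towards the younger nodes, put

$$\mu_j=(1-\eta)p\eta\,m_{in}\quad(j>0),\qquad\mu_j=(1-\eta)p\eta\,m_{out}e^{j\eta}\quad(j<0).$$

For large $j_0\eta$ and small $\eta$,

$$\min_{s\in\mathbb R}\sum_{0<|j|\le j_0}\mu_je^{-sj\eta}>1.\tag{19}$$

Indeed, outside $[0,1]$ the sum is at least $(1-\eta)pj_0\eta$. On the compact interval $[0,1]$ it approximates, uniformly, truncated integrals that increase to $p[m_{in}/s+m_{out}/(1-s)]\ge p/p_c$.

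At the minimizing $s$, the normalized terms of eq. (19) define a random walk with zero mean and bounded steps. Its return probability decays only as a power of the number of steps. So for some $r$, the products $\mu_{j_1}\cdots\mu_{j_r}$ with $j_1+\dots+j_r=0$ sum to more than 2.

Call the first layer the *top*, the next $2rj_0+1$ the *working* layers, and the next $B$ the *entry* layers. The $N$ older nodes are the hubs, and $\nu=\lfloor N/B^3\rfloor$. Here $B$ is a large constant on which $a$ and $A$ will not depend; once it is fixed, $\nu$ is proportional to $M$.

Take two independent configurations of open edges. *Mark* a top node if all its incoming edges are blocked in the second configuration. Consider the following property, with an integer $R\le AB$:

(c) Every set $S$ of $\nu$ hubs reaches at least $(R+2)\nu$ hubs by walks of length at most $R$ that are open in the first configuration and whose last but one node is marked.

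We show that (c) fails with probability at most $e^{-2\nu}$, averaged over networks. Fix $S$ and explore from it. To examine a set $U$ towards a younger layer, ask for each incoming draw of that layer whether it starts in $U$ and is open. Earlier negative answers for other sets only increase this probability. To examine $U$ towards older layers, reveal its outgoing draws.

Suppose that only a small fraction of each layer has been used. By the Chernoff bound we then find $\mu_j|U|$ unused nodes in the layer at distance $j$, except with probability $e^{-a|U|}$. We keep that many, rounded up. Following all sequences of $r$ moves therefore doubles a population in the middle working layer and uses at most $A|U|$ nodes.

An *attempt* goes from $S$ to a new entry layer, then to the middle working layer, and doubles the population until it exceeds $B^{-3/2}M$. It takes at most $AB$ moves and, for large $M$, fails with conditional probability at most $e^{-a\nu}$. All $B$ attempts together use only a fraction $AB^{-1/2}$ of any layer. So one of them succeeds, except with probability $e^{-aB\nu}$.

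One further move gives a set $U$ of $aB^{-3/2}M$ top nodes. The outgoing draws of the top layer are still unrevealed, and on average at most $|U|/8$ of them land in $U$. Except with probability $e^{-a|U|}$, at least half of the nodes of $U$ neither send nor receive such an edge.

Each of these nodes has in-degree $m_{in}$ and is marked with probability $(1-p)^{m_{in}}$. Its first outgoing edge is open and hits a new hub with probability at least $pN/2M$, until half of the hubs have been hit. We thus reach $aB^{3/2}\nu\ge(R+2)\nu$ hubs, except with probability $\exp(-aB^{3/2}\nu)$. There are at most $(3B^3)^\nu$ sets $S$, so the bound $e^{-2\nu}$ follows for large $B$. By Markov's inequality, in all samples but a fraction $e^{-\nu}$, property (c) fails with probability at most $e^{-\nu}$.

Fix such a sample, and now call a moment hot if at least $\nu$ hubs are active. Let $\tau\ge2$ be a hot stopping time. Take the marks from the synapses at $\tau-1$. For the first configuration, read the edges leaving each node $v$ at its first active moment $\tau_v\ge\tau$, using independent copies if there is none. As before, these variables have the required independent law given $\mathcal F_\tau$.

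An open edge makes its target active at $\tau_v$ or $\tau_v+1$, and a marked node has $\tau_v>\tau$. Under (c), therefore, $(R+2)\nu$ hubs are active during $[\tau+1,\tau+R]$, and one of these moments is hot. So every hot moment is followed by another with conditional probability at least $1-e^{-\nu}$.

Finally, a hot moment occurs with positive probability. If all edges stay open long enough, every node becomes active, by strong connectivity. Let $\tau$ be the first moment by which $\nu$ hubs have been active. The walks in (c) exist in our sample, so at least $(R+1)\nu$ hubs are first active in $[\tau,\tau+R]$, and one of these moments is hot. Thus $C_1(l)\ge{\rm const}\cdot(1-e^{-\nu})^l$ and $\lambda_1\ge e^\nu/2$. This completes the proof of eq. (9).

In summary, for the parameters $m_{in}=14$, $m_{out}=7$ of ref. [3], long avalanches in the SF network appear at $p\sim M^{-1/6}$, whereas the mean-field estimate is $M^{-1/4}$. At any fixed multiple of this scale $\lambda_1$ stays bounded, so the onset is a crossover. Well above it, the frequency and the height of long avalanches are of order $p^3$, and $\ln\lambda_1$ is of order $Mp^6$. At the onset $\rho_*\sim M^{-1/2}$, in agreement with the finite-size scaling observed in ref. [3]. For the exponential network, eq. (8) gives $p_c\approx0.0245$, against the mean-field value $0.032$.

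The constants $a$ and $A$ are not evaluated here, so the bounds give no numerical predictions for the network sizes simulated in ref. [3]. Homogeneous networks and SF networks with $\gamma\ge3$ are not treated.

[1] J.M. Beggs, D. Plenz, J. Neurosci. 23, 11167 (2003).

[2] O. Kinouchi, M. Copelli, Nature Phys. 2, 348 (2006).

[3] S.L. Ginzburg, M.A. Pustovoit, arXiv:0902.2297.

[4] D.B. Larremore, M.Y. Carpenter, E. Ott, J.G. Restrepo, Phys. Rev. E 85, 066131 (2012).

[5] S. Chandra, E. Ott, M. Girvan, arXiv:1905.07433.

[6] R. Rastegar, A. Roitershtein, arXiv:1904.01220.

[7] N. Berger, C. Borgs, J.T. Chayes, A. Saberi, Proc. 16th ACM-SIAM Symposium on Discrete Algorithms, 301 (2005).

[8] V.H. Can, arXiv:1502.05633.

[9] E. Jacob, A. Linker, P. Mörters, arXiv:1807.09863.

[10] E. Jacob, A. Linker, P. Mörters, arXiv:2206.01073.

[11] P. Mörters, L. Schätze, arXiv:2606.27844.

[12] B. Bollobás, O. Riordan, Random Struct. Algorithms 27, 1 (2005).

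[13] R.S. Hazra, R. van der Hofstad, R. Ray, arXiv:2312.14085.

[14] M. Eckhoff, P. Mörters, arXiv:1306.3454.

[15] S. Dommers, R. van der Hofstad, G. Hooghiemstra, J. Stat. Phys. 139, 72 (2010).

[16] N. Alon, J.H. Spencer, *The Probabilistic Method*, 4th ed. (Wiley, 2016).
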